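\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\red}{\mathrm{red}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\title{\textbf{On the normal subgroups of the analytic automorphism group of the non-archimedean plane}}
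\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, over a non-archimedean field, the bidiscs of a given volume passing through a given point of the analytic affine plane are arranged like the points of a tree. Reading words along the intervals of this tree produces homomorphisms with non-commutative targets.

As an application, we prove that the group of entire automorphisms of the plane with Jacobian $1$ is not perfect, and is not generated by polynomial automorphisms and flows. Its quotient by the normal closure of these elements surjects onto $\bbR$ and is SQ-universal. This holds over every complete non-archimedean field with a non-trivial absolute value, for instance over $\bbQ_p$.
\end{abstract}

The polynomial automorphisms of the affine plane form a well understood group. By the theorem of Jung and van der Kulk \cite{Jung,vdK}, it is an amalgam of the affine and triangular subgroups, so it acts on a tree. Its normal subgroups can be studied through this action. Danilov proved that the subgroup of automorphisms with Jacobian $1$ is not simple \cite{Danilov}, Furter--Lamy analysed normal closures of single elements \cite{FurterLamy}, and Minasyan--Osin showed that the group is acylindrically hyperbolic over any field \cite{MinasyanOsin}. In particular it is SQ-universal: every countable group embeds in one of its quotients.

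Much less is known once polynomials are replaced by entire functions. Over $\bbC$, Anders\'en \cite{Andersen} and Anders\'en--Lempert \cite{AL} proved that shears generate a subgroup which is dense but proper; see \cite{FK} for a survey of the theory that grew out of this. This subgroup is again an amalgam \cite{AhernRudin}, but the decomposition says nothing about the automorphisms outside it. Two basic questions therefore arise for the whole group. Is it generated by flows, of which shears are the simplest examples? Is the subgroup of automorphisms with Jacobian $1$ simple, or at least perfect?\\

These questions make sense over any complete valued field, and we answer them, in the negative, over all the non-archimedean ones. Polynomial automorphisms of the plane over such fields have been studied as dynamical systems \cite{ADP,CantatJang}. We know of no earlier work that poses or treats the two questions for entire automorphisms in this setting. Our methods are specific to ultrametric fields and to dimension two, and make no claim about $\bbC^2$.

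Throughout, $K$ is a field which is complete for a non-trivial non-archimedean absolute value, and $L$ is the completion of an algebraic closure of $K$. We write $\cO$ for the valuation ring of $L$ and $k$ for its residue field, which is algebraically closed. We give $L^2$ the maximum norm, and set $\Delta_R=\{z\in L^2 : |z|\le R\}$ and $\Delta=\Delta_1$. Let $\Aut$ be the group of bijections $f$ of $L^2$ such that $f$ and $f^{-1}$ are given by everywhere convergent power series with coefficients in $K$. An invertible entire function is constant, so the Jacobian is a homomorphism $\Aut\to K^*$. We denote its kernel by $G$, and the corresponding group over $L$ by $G_L$.

An automorphism $f$ is \textit{bounded} if $\bigcup_{n\in\bbZ}f^n(\Delta_R)$ is bounded for every $R$. Automorphisms of finite order are bounded. So are the elements $f_t$ of a \textit{flow}, that is, of an action of the additive group given by entire series in $(t,x,y)$, because $|nt|\le |t|$ for $n\in\bbZ$. Elements of flows have Jacobian $1$, and they include all the shears $(x+\varphi(y),y)$ with $\varphi$ entire.\\

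The main obstacle is that an entire automorphism has no degree and no normal form, so the tree of Jung and van der Kulk is not available. We use instead the \textit{bidiscs} $f(\Delta)$, for $f\in G_L$. Each bidisc $C$ reduces to an affine plane $\widetilde C$ over $k$. It turns out that any other bidisc through a fixed point determines a single curve in $\widetilde C$, and that these curves behave like directions in a tree.

\begin{thmA}
Let $p\in L^2$ and let $B,C$ be distinct bidiscs containing $p$. The image of $B\cap C$ in $\widetilde C$ is a finite union of pairwise disjoint irreducible curves. Let $Z(C,B)$ be the one containing the image of $p$. If $B'\neq C$ is a further bidisc containing $p$ and $Z(C,B)\neq Z(C,B')$, then $Z(B,B')=Z(B,C)$.
\end{thmA}

Bidiscs obtained from linear maps give back the Bruhat--Tits tree of $\SL_2$ \cite{Serre}. Other relatives of this structure are the valuative tree of Favre--Jonsson \cite{FavreJonsson} and the integral models of the plane studied by Sathaye \cite{Sathaye}. Unlike Sathaye's theorem, Theorem A needs no assumption on the residue characteristic.

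The group $G$ does not act on this tree, since it moves $p$. However, a given automorphism moves $p$ very little compared with a large bidisc. So we read a word along the interval from $\Delta_R$ to $f(\Delta_R)$, recording how pairs of directions meet, and let $R$ go to infinity. This is a non-commutative version of the counting quasimorphisms of Brooks \cite{Brooks}; see \cite{FujiwaraKapovich} for related maps on free groups. The defect does not depend on $R$, and we obtain a homomorphism by discarding bounded sequences. The idea of turning a sequence of quasimorphisms with controlled defects into a homomorphism comes from the work of Cristofaro-Gardiner--Humili\`ere--Mak--Seyfaddini--Smith on area-preserving homeomorphisms \cite{CGHMSS}.

For a group $\Lambda$ with a generating set $S$, let $\|\lambda\|$ be the least number of conjugates of elements of $S^{\pm1}$ whose product is $\lambda$. This norm is invariant under conjugation (see \cite{BIP}). Given a sequence $(\Lambda_j,S_j)_{j\geq 1}$, the sequences of bounded norm thus form a normal subgroup of $\prod_j\Lambda_j$. We denote the quotient by $Q(\Lambda_j)$.

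\begin{thmB}
For each $j\ge1$, let $\Lambda_j$ be a group with a finite generating set $S_j$, and let $E_j\subset\Lambda_j$ be a finite non-empty subset. There is a homomorphism $\Phi\colon G\to Q(\Lambda_j)$ such that:
\begin{itemize}
\item[$1)$] every element of $G$ which is polynomial or bounded lies in the kernel of $\Phi$,
\item[$2)$] the image of $\Phi$ contains the class of every sequence in $\prod_jE_j$.
\end{itemize}
\end{thmB}

Let $N$ be the normal subgroup of $G$ generated by its polynomial elements and its bounded elements. Suitable choices of the groups $\Lambda_j$ give our main result.

\begin{thmC}
The group $G/N$ surjects onto $(\bbR,+)$, surjects onto a non-abelian simple group, and is SQ-universal. In particular, $G$ is not perfect and its commutator subgroup is not simple. Neither $G$ nor $\Aut$ is generated by polynomial automorphisms and flows.
\end{thmC}

Section 1 develops the combinatorics of words along intervals in an abstract setting. Section 2 contains the geometry of bidiscs and the proof of Theorem A. Theorems B and C are proved in Section 3.

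\section{Words along intervals in tree-like sets}

We isolate here the one property of trees that we need. It is a variant of the notion of a pretree \cite{Bowditch}, stated in terms of directions.

\subsection{Systems of directions}

\begin{definition}[system of directions, interval]
A \textit{system of directions} is a set $\cT$ together with, for each $C\in\cT$, a map $B\mapsto Z(C,B)$ from $\cT\setminus\{C\}$ to a set of \textit{directions at $C$}, such that
\begin{equation}\tag{T}
Z(C,B)\neq Z(C,B')\quad\Longrightarrow\quad Z(B,B')=Z(B,C).
\end{equation}
Whenever $Z(C,B)$ is written, it is understood that $B\neq C$. The \textit{interval} $I(B,B')$ is the set of those $C\notin\{B,B'\}$ with $Z(C,B)\neq Z(C,B')$.
\end{definition}

\begin{example}
In a real tree, one may take for $Z(C,B)$ the component of the complement of $C$ which contains $B$. Intervals are then open segments.
\end{example}

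\begin{lem}\label{lem:intervals}
The following hold in any system of directions.
\begin{itemize}
\item[$1)$] For distinct $C,C'\in I(B,B')$, write $C<C'$ if $C\in I(B,C')$. This is a total order, which is reversed when $B$ and $B'$ are exchanged. If $C<C'$, then $Z(C,C')=Z(C,B')$ and $Z(C',C)=Z(C',B)$.
\item[$2)$] If $Z(C,B)=Z(C,B')$ and $C'\in I(B,B')$, then $Z(C,C')=Z(C,B)$.
\item[$3)$] Given $B_1,B_2,B_3$ and $\{i,j,l\}=\{1,2,3\}$, set
$$P_i=\{C : Z(C,B_j)=Z(C,B_l)\neq Z(C,B_i)\}.$$
Then $I(B_1,B_2)$ consists, in this order, of $P_1$, at most one further point, and $P_2$.
\item[$4)$] If $B'\in I(B,B'')$, then $I(B,B'')$ consists, in this order, of $I(B,B')$, $B'$ and $I(B',B'')$. Moreover $Z(C,B'')=Z(C,B')$ for $C\in I(B,B')$, and $Z(C,B)=Z(C,B')$ for $C\in I(B',B'')$.
\end{itemize}
\end{lem}

\begin{proof}
$1)$ If $C<C'$, then (T) gives $Z(C',C)=Z(C',B)\neq Z(C',B')$. So $C'<C$ fails, and a second use of (T) gives $Z(C,C')=Z(C,B')$. If $C<C'$ fails, then $C\in I(B',C')$. Hence $Z(C',C)=Z(C',B')\neq Z(C',B)$, that is, $C'<C$. Finally, if $C<C'<C''$, then $C'\in I(C,C'')$, so $Z(C,C'')=Z(C,C')=Z(C,B')$ and $C<C''$.

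$2)$ We have $C'\neq C$ since $C\notin I(B,B')$. The direction $Z(C',C)$ differs from one of $Z(C',B)$ and $Z(C',B')$, and (T) concludes.

$3)$ It is enough to show that if $C<C'$ in $I(B_1,B_2)$ and $C'\notin P_2$, then $C\in P_1$. If $C'=B_3$, this follows from $1)$. Otherwise $Z(C',B_3)\neq Z(C',B_1)=Z(C',C)$, so $Z(C,B_3)=Z(C,C')=Z(C,B_2)$.

$4)$ If $C\in I(B,B')$, then $Z(B',C)=Z(B',B)\neq Z(B',B'')$, so $Z(C,B'')=Z(C,B')$. The case $C\in I(B',B'')$ is symmetric. Now apply $3)$ to $(B,B'',B')$.
\end{proof}

\subsection{Labels and words}

Let $\cA$ be an alphabet and $F(\cA)$ the free group on $\cA$, with the norm $\|\cdot\|$ associated to $\cA$. Words in $\cA^{\pm1}$ are not assumed to be reduced, and $|w|$ denotes the number of letters of $w$.

\begin{definition}[labelling, marked point]
A \textit{labelling} assigns to every ordered pair of distinct directions at a point of $\cT$ either a letter of $\cA^{\pm1}$ or the empty word, in such a way that reversing the pair inverts the label. A point $C\in I(B,B')$ is \textit{marked} if the label of $(Z(C,B),Z(C,B'))$ is not empty. The labelling is \textit{finite} if every interval has finitely many marked points. In that case $w(B,B')$ is the word obtained by reading these labels in the order of $I(B,B')$.
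\end{definition}

We fix a finite labelling for the rest of this section. Note that $w(B',B)$ is the formal inverse of $w(B,B')$.

\begin{prop}[triangles]\label{prop:triangle}
For all $B_1,B_2,B_3$, we have
$$\|w(B_1,B_2)\,w(B_2,B_3)\,w(B_1,B_3)^{-1}\|\le3.$$
\end{prop}

\begin{proof}
The order and the labels of $P_i$ are the same in $I(B_i,B_j)$ and in $I(B_i,B_l)$. Let $p_i$ be the corresponding word. By Lemma \ref{lem:intervals}, $w(B_i,B_j)=p_im_{ij}p_j^{-1}$ with $|m_{ij}|\le1$. The product is thus conjugate to $m_{12}m_{23}m_{31}$.
\end{proof}

\begin{lem}[concatenation]\label{lem:concat}
Let $B_0,\dots,B_n$ be such that $B_i\in I(B_{i-1},B_{i+1})$ for $0<i<n$, and let $\theta_i$ be the label of $(Z(B_i,B_{i-1}),Z(B_i,B_{i+1}))$. Then
$$w(B_0,B_n)=w(B_0,B_1)\,\theta_1\,w(B_1,B_2)\cdots\theta_{n-1}\,w(B_{n-1},B_n).$$
\end{lem}

\begin{proof}
By induction and (T), we have $Z(B_i,B_0)=Z(B_i,B_{i-1})$ for $0<i\le n$. So $B_i\in I(B_0,B_{i+1})$ for $0<i<n$, with label $\theta_i$. Apply Lemma \ref{lem:intervals}, $4)$ repeatedly.
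\end{proof}

A \textit{symmetry} is a bijection $g$ of $\cT$, together with bijections from the directions at $C$ to the directions at $gC$, which respects the maps $Z$ and the labels. The next result is the analogue of the fact that an isometry of a tree with bounded orbits folds the segment $[B,gB]$ at its midpoint.

\begin{prop}[bounded orbits]\label{prop:elliptic}
Let $g$ be a symmetry and $B\in\cT$. If $|w(B,g^nB)|$ is bounded independently of $n\geq 1$, then $\|w(B,gB)\|\le2$.
\end{prop}

\begin{proof}
Set $B_n=g^nB$ and $w=w(B_0,B_1)$. Let
$$P=\{C : Z(C,B_1)=Z(C,B_{-1})\neq Z(C,B_0)\},$$
and let $c$ be the number of marked points of $I(B_0,B_1)$ lying in $P$. The words $w$ and $w(B_0,B_{-1})=w(B_1,B_0)=w^{-1}$ have the same first $c$ letters. So if $|w|\le2c+2$, then $w=pmp^{-1}$ with $|m|\le2$, and we are done.

Assume that $|w|>2c+2$. By Lemma \ref{lem:intervals}, $3)$, all but at most $c+1$ marked points $C$ of $I(B_0,B_1)$ satisfy $Z(C,B_{-1})=Z(C,B_0)$. The same argument for $(B_0,B_1,B_2)$, with $gP$ in place of $P$, shows that all but at most $c+1$ satisfy $Z(C,B_2)=Z(C,B_1)$. Choose a marked point $C$ with both properties. Since $g^{-1}C\in I(B_{-1},B_0)$ and $gC\in I(B_1,B_2)$, Lemma \ref{lem:intervals}, $2)$ gives
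$$Z(C,g^{-1}C)=Z(C,B_0),\qquad Z(C,gC)=Z(C,B_1).$$
Lemma \ref{lem:concat} therefore applies to $B_0,C,gC,\dots,g^{n-1}C,B_n$, and all the labels $\theta_i$ are non-empty. Thus $|w(B_0,B_n)|\ge n$ for all $n$, a contradiction.
\end{proof}

\section{The tree of bidiscs}

We use the following standard facts about the Tate algebras $L\langle t_1,\dots,t_n\rangle$, for which we refer to \cite[Chapter 5]{BGR}. The supremum of a series on $\cO^n$ is the largest absolute value of its coefficients. In particular, a series $\varphi$ which maps $\cO^n$ to $\cO$ has coefficients in $\cO$, and reduces to a polynomial $\widetilde\varphi$ over $k$. If $n=1$ and $\widetilde\varphi\neq0$, then by Weierstrass preparation the zeros of $\varphi$ in $\cO$ reduce to the roots of $\widetilde\varphi$, with multiplicities.

\subsection{Bidiscs and discs}

\begin{definition}[bidisc, chart, reduction]
A \textit{bidisc} is a set $B=f(\Delta)$ with $f\in G_L$. We call $f$ a \textit{chart} of $B$, and the two components of $f^{-1}$ its \textit{coordinates}. Reducing the coordinates gives a map $\red_B\colon B\to\widetilde B=k^2$, whose fibres are the \textit{residue classes} of $B$.
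\end{definition}

Two charts of $B$ differ by an element of $G_L$ preserving $\Delta$, and such an element reduces to a polynomial automorphism of $k^2$. So $\widetilde B$ is well defined as an affine plane over $k$.

\begin{lem}\label{lem:nested}
If $B\subset C$ are bidiscs, then $B=C$.
\end{lem}

\begin{proof}
We may assume that $C=\Delta$ and $B=f(\Delta)$. Then $f$ has coefficients in $\cO$ and Jacobian $1$. By Hensel's lemma, it maps each residue class of $\Delta$ onto a residue class. As $f$ is injective, so is $\widetilde f\colon k^2\to k^2$. An injective polynomial self-map of $k^2$ is surjective by the Ax--Grothendieck theorem \cite{Ax}, so $f(\Delta)=\Delta$.
\end{proof}

\begin{definition}[disc, trace]
A \textit{disc} is a map $\gamma\colon\cO\to L^2$ given by two elements of $L\langle t\rangle$. Its \textit{subdiscs} are the discs $\gamma(t_0+ct)$ with $t_0,c\in\cO$ and $c\neq0$. If the image of $\gamma$ lies in a bidisc $C$, then $\gamma$ reduces to a polynomial map $\widetilde\gamma\colon k\to\widetilde C$. If moreover $\widetilde\gamma$ is not constant, we say that $\gamma$ is \textit{proper in $C$}. The image of $\widetilde\gamma$ is then a closed irreducible curve, the \textit{trace} of $\gamma$.
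\end{definition}

\begin{lem}\label{lem:exit}
Let $\gamma$ be a disc and $C$ a bidisc containing $\gamma(t_0)$. Either $\gamma$ lies in a single residue class of $C$, or some subdisc $\gamma(t_0+ct)$ is proper in $C$.
\end{lem}

\begin{proof}
In the coordinates of $C$, write $\gamma(t_0+t)=\sum_iz_it^i$, where $z_i\to0$. If $|z_i|<1$ for all $i\ge1$, we are in the first case. Otherwise choose $c$ with $|c|=\min_{i\ge1}|z_i|^{-1/i}$. The minimum is attained, and it belongs to $|L^*|$ because this group is divisible.
\end{proof}

The next lemma is where the dimension matters: curves which meet after reduction must already meet.

\begin{lem}[intersections lift]\label{lem:lift}
Let $\alpha,\beta$ be discs which are proper in $C$ and have distinct traces. Let $\tau\in k$ be such that $\widetilde\beta(\tau)$ lies on the trace of $\alpha$. Then there is $t\in\cO$ with residue $\tau$ such that $\beta(t)\in\alpha(\cO)$.
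\end{lem}

\begin{proof}
In the coordinates of $C$, write $\alpha=(\alpha_1,\alpha_2)$, where we may assume that $\widetilde\alpha_1$ has degree $d\ge1$. By Weierstrass division by $\alpha_1(t)-x$, the map $x\mapsto\alpha_1$ makes $\cO\langle t\rangle$ a free $\cO\langle x\rangle$-module with basis $1,t,\dots,t^{d-1}$. Let $h\in\cO\langle x\rangle[y]$ be the characteristic polynomial of multiplication by $\alpha_2$.

For $x_0\in\cO$, the roots of $h(x_0,y)$ are the values of $\alpha_2$ on the fibre $\alpha_1^{-1}(x_0)$. So the zero set of $h$ in $\cO^2$ is $\alpha(\cO)$. In the same way, the zero set of $\widetilde h$ is the trace of $\alpha$. The reduction of $h\circ\beta$ is thus a non-zero polynomial vanishing at $\tau$, and $h\circ\beta$ has a zero with residue $\tau$.
\end{proof}

\subsection{Directions}

\begin{prop}\label{prop:curves}
Let $B\neq C$ be bidiscs. Then $\red_C(B\cap C)$ is a finite union of pairwise disjoint irreducible curves. Every point of $B\cap C$ lies on a disc which is contained in $B$ and proper in $C$, and whose trace is one of these curves.
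\end{prop}

\begin{proof}
We may assume that $B\cap C\neq\emptyset$. By Lemma \ref{lem:nested}, some coordinate of $B$ has supremum greater than $1$ on $C$. Rescale it so that this supremum is $1$, and reduce. We get a non-zero polynomial $P$ on $\widetilde C$ which vanishes on $\red_C(B\cap C)$. Symmetrically, there is a non-zero polynomial $P'$ on $\widetilde B$ which vanishes on $\red_B(B\cap C)$.

After composing a chart $f$ of $B$ with an element of $\SL_2(\cO)$, we may assume that the top degree part of $P'$ does not vanish at $(1,0)$. Then $P'$ vanishes identically on no horizontal line. So none of the discs $t\mapsto f(t,b)$, for $b\in\cO$, is contained in $C$. These discs are injective and they partition $B$. By Lemma \ref{lem:exit}, every point of $B\cap C$ lies on a subdisc of one of them which is proper in $C$.

Two such subdiscs have equal or disjoint images. Indeed, closed balls of $\cO$ are nested or disjoint, and a strictly smaller subdisc of a proper disc is not proper. By Lemma \ref{lem:lift}, their traces are equal or disjoint. These traces cover $\red_C(B\cap C)$. They are finite in number, since each is a component of $\{P=0\}$.
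\end{proof}

For $p\in B\cap C$, let $Z_p(C,B)$ be the curve of Proposition \ref{prop:curves} which contains $\red_C(p)$. The reduction of a disc is a point or an irreducible curve, so we have:
\begin{equation}\tag{D}
\text{a disc in $B\cap C$ passing through $p$ reduces in $\widetilde C$ into $Z_p(C,B)$.}
\end{equation}

\begin{lem}\label{lem:forced}
Let $B,B',C$ be bidiscs containing $p$, with $Z_p(C,B)\neq Z_p(C,B')$. Then every disc in $B\cap B'$ passing through $p$ lies in the residue class of $p$ in $C$.
\end{lem}

\begin{proof}
If not, by Lemma \ref{lem:exit} it has a subdisc through $p$ which is proper in $C$. By (D), the trace of this subdisc equals both $Z_p(C,B)$ and $Z_p(C,B')$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is part of Proposition \ref{prop:curves}. Assume that $Z_p(C,B)\neq Z_p(C,B')$. The same proposition gives a disc through $p$, contained in $B'$ and proper in $B$, with trace $Z_p(B,B')$. By Lemma \ref{lem:forced} this disc lies in $C$. By (D), its trace is $Z_p(B,C)$.
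\end{proof}

Thus the set $\cT_p$ of bidiscs containing $p$ is a system of directions. We write $I_p$ for its intervals, and we omit the subscript when $p=0$.

\begin{example}\label{ex:linear}
Fix $\pi\in K$ with $0<|\pi|<1$, and let $T(x,y)=(\pi x,\pi^{-1}y)$. Then $Z(\Delta,T\Delta)=\{x=0\}$ and $Z(\Delta,T^{-1}\Delta)=\{y=0\}$.
\end{example}

\subsection{A finite labelling}

For $n\ge3$, consider the following curves of $k^2$, each isomorphic to the affine line:
$$\ell=\{x=y^2\},\qquad \ell_n=\{y=x^n\}.$$
They meet at $(0,0)$ and at $(1,1)$.

\begin{lem}\label{lem:types}
The ordered pairs $(\ell,\ell_n)$ and $(\ell_n,\ell)$, for $n\ge3$, lie in pairwise distinct orbits under the polynomial automorphisms of $k^2$.
\end{lem}

\begin{proof}
The algebra $k[x,y]/(x-y^2,y-x^n)$ has dimension $2n$, so the orbit determines $n$. The function $x$ has degree $2$ on $\ell$ and degree $1$ on $\ell_n$. On the other hand, a polynomial of degree $1$ on $\ell$ has the form $ay+b+(x-y^2)q(x,y)$ with $a\neq0$. Its restriction to $\ell_n$ is $ax^n+b+(x-x^{2n})q(x,x^n)$, which has degree at least $n>2$. So no automorphism exchanges the two curves.
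\end{proof}

Let $\cA=\{s_3,s_4,\dots\}$. We label a pair of directions at $C$ by $s_n$ if it is isomorphic to $(\ell,\ell_n)$, by $s_n^{-1}$ if it is isomorphic to $(\ell_n,\ell)$, and by the empty word otherwise. This does not depend on the chart of $C$.

\begin{prop}\label{prop:finite}
This labelling of $\cT_p$ is finite. More precisely, let $g\in G_L$ with $0\in g\Delta$, and let $m$ be the number of marked points of $I(\Delta,g\Delta)$. Then:
\begin{itemize}
\item[$1)$] if $g^{-1}$ is polynomial of degree $d$, then $m\le d-1$,
\item[$2)$] for every $\rho>1$ in $|L^*|$, we have $\rho^m\le\sup_{\Delta_\rho}|g^{-1}|$.
\end{itemize}
\end{prop}

\begin{proof}
Any bidisc with a chosen point can be sent to $(\Delta,0)$ by an element of $G_L$, so it is enough to prove $1)$ and $2)$. Set $B'=g\Delta$ and $q=g^{-1}(0)\in\Delta$. If $B'=\Delta$, then $m=0$ and both statements are clear, so assume that $B'\neq\Delta$.

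Choose $v\in L^2$ of norm $1$ such that the trace in $\Delta$ of the disc $\lambda(t)=tv$ is not $Z(\Delta,B')$. By (T) and (D), $\lambda$ is contained neither in $B'$ nor in any $C\in I(\Delta,B')$. In particular, $g^{-1}(tv)-q$ has a coefficient $z\in L^2$ with $|z|>1$. Next choose $v'$ of norm $1$ such that $|\det(z,v')|=|z|$, and such that the trace in $B'$ of the disc $\lambda'(t)=g(q+tv')$ is not $Z(B',\Delta)$. These conditions exclude at most two lines of $k^2$. Again, $\lambda'$ is contained in no $C\in I(\Delta,B')$. The entire function
$$\varphi(t)=\det\big(g^{-1}(tv)-q,\ v'\big)$$
has supremum greater than $1$ on $\cO$. It vanishes at $0$, and at every $t\in\cO$ with $\lambda(t)\in\lambda'(\cO)$.

For $C\in I(\Delta,B')$, Lemma \ref{lem:exit} gives subdiscs $\lambda(c_Ct)$ and $\lambda'(c'_Ct)$ which are proper in $C$. By (D), their traces are $Z(C,\Delta)$ and $Z(C,B')$. If $C$ is marked, these traces have a common point other than $\red_C(0)$. Lemma \ref{lem:lift} then gives $t$ with $|t|=1$ and $\lambda(c_Ct)\in\lambda'(\cO)$. So $\varphi$ has a zero of absolute value $|c_C|$.

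If $C<C'$, then $C\in I(\Delta,C')$. By Lemma \ref{lem:forced}, the disc $\lambda(c_{C'}t)$ lies in a residue class of $C$, and hence $|c_{C'}|<|c_C|$. Distinct marked points therefore give distinct non-zero zeros of $\varphi$. If $n$ is the number of zeros of $\varphi$ in $\cO$, counted with multiplicity, we obtain $m\le n-1$.

In case $1)$ we have $n\le\deg\varphi\le d$. In general, the coefficient of $t^n$ in $\varphi$ has absolute value $\sup_{\cO}|\varphi|>1$. Hence $\rho^n\le\sup_{|t|\le\rho}|\varphi|\le\sup_{\Delta_\rho}|g^{-1}|$.
\end{proof}

We write $w_p(B,B')$ for the resulting words. The whole construction is equivariant:
$$w_{g(p)}(gB,gB')=w_p(B,B')\qquad\text{for } g\in G_L.$$
It also depends very little on the base point.

\begin{lem}[change of base point]\label{lem:base}
Let $\delta$ be a disc in $B\cap B'$ passing through $p$ and $q$. Then $I_p(B,B')=I_q(B,B')$, every bidisc of this interval contains $\delta$, and $w_p(B,B')=w_q(B,B')$.
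\end{lem}

\begin{proof}
Let $C\in I_p(B,B')$. By Lemma \ref{lem:forced}, $C$ contains $\delta$ and $\red_C(p)=\red_C(q)$. So $Z_p(C,C')=Z_q(C,C')$ for every bidisc $C'\neq C$ containing $p$ and $q$. This shows that $C\in I_q(B,B')$, and the reverse inclusion follows by symmetry. It also shows that the order and the labels agree.
\end{proof}

\section{Application: quotients of the group $G$}

We now fix $\Lambda_j$, $S_j$ and $E_j$ as in Theorem B. For each $j$, choose a homomorphism $\psi_j\colon F(\cA)\to\Lambda_j$ which sends finitely many letters onto $S_j$ and the others to $1$. It is surjective and does not increase norms.

\subsection{The homomorphisms}

For $a\in K^*$ and $f\in G$, set $\sigma_a(f)(z)=a^{-1}f(az)$. This defines an automorphism $\sigma_a$ of $G$. Let $(a_j)$ be a sequence in $K^*$ with $|a_j|\to\infty$. Given $f\in G$, the bidisc $\sigma_{a_j}(f)\Delta$ contains $0$ as soon as $|a_j|\ge|f^{-1}(0)|$. For such $j$ we set
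$$W_j(f)=\psi_j\big(w(\Delta,\sigma_{a_j}(f)\Delta)\big),$$
and we set $W_j(f)=1$ for the finitely many other values of $j$. Let $\Phi(f)$ be the class of $(W_j(f))_j$ in $Q(\Lambda_j)$.

\begin{prop}\label{prop:hom}
For $f,g\in G$ and all sufficiently large $j$, we have
\begin{equation}\label{eq:defect}
\|W_j(f)W_j(g)W_j(fg)^{-1}\|\le3.
\end{equation}
If $f$ and $g$ fix $0$, this holds for all $j$. In particular, $\Phi$ is a homomorphism. Its kernel contains every polynomial element and every bounded element of $G$.
\end{prop}

\begin{proof}
Write $f'=\sigma_{a_j}(f)$ and $g'=\sigma_{a_j}(g)$. The disc $t\mapsto tf^{-1}(0)$ and its image under $g^{-1}$ are bounded. So for large $j$, the disc $t\mapsto tf'^{-1}(0)$ lies in $\Delta\cap g'\Delta$. If $f$ and $g$ fix $0$, this holds for every $j$. The three bidiscs $\Delta$, $f'\Delta$ and $f'g'\Delta$ then contain $0$, and Lemma \ref{lem:base} gives
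$$w_0(f'\Delta,f'g'\Delta)=w_{f'^{-1}(0)}(\Delta,g'\Delta)=w_0(\Delta,g'\Delta).$$
Inequality \eqref{eq:defect} now follows from Proposition \ref{prop:triangle}.

If $f$ is a polynomial automorphism, then $\|W_j(f)\|\le\deg f^{-1}$ for all $j$ by Proposition \ref{prop:finite}, $1)$. So $\Phi(f)=1$.

Assume that $f$ is bounded. Let $\delta(t)=tf'(0)$ and $\Omega=\bigcup_{n\in\bbZ}f'^n(\delta(\cO))$. The set $a_j\Omega$ is bounded and does not depend on $j$, so $\Omega\subset\Delta$ for large $j$. Let $\cT(\Omega)\subset\cT_0$ be the set of bidiscs containing $\Omega$. It contains $\Delta$ and is invariant under $f'$. By (D), we have $Z_0=Z_{f'(0)}$ on $\cT(\Omega)$, so $f'$ is a symmetry of this labelled system of directions.

Apply Lemma \ref{lem:base} successively to the discs $f'^n\circ\delta$, each of which joins $f'^n(0)$ to $f'^{n+1}(0)$. This shows that $\cT(\Omega)$ contains the interval of $\cT_0$ between any two of its points. So the words of $\cT(\Omega)$ are those of $\cT_0$. Since $f'$ is bounded, Proposition \ref{prop:finite}, $2)$ bounds $|w(\Delta,f'^n\Delta)|$ independently of $n$. Proposition \ref{prop:elliptic} gives $\|W_j(f)\|\le2$, and hence $\Phi(f)=1$.
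\end{proof}

\subsection{Prescribing the words}

It remains to show that $\Phi$ has a large image for a good choice of $(a_j)$. We first treat a single scale.

\begin{lem}\label{lem:realise}
For every $\omega\in F(\cA)$, there is a polynomial automorphism $u\in G$ with $u(0)=0$, $du(0)=\mathrm{id}$ and $\|w(\Delta,u\Delta)\,\omega^{-1}\|\le3$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:finite}, $1)$, the word $w(\Delta,A\Delta)$ is empty for every $A\in\SL_2(K)$. Let $T$ be as in Example \ref{ex:linear}, and set
$$e(x,y)=(x+y^2,y),\qquad e_n(x,y)=(x,y+x^n),\qquad r(x,y)=(y,-x).$$
These three automorphisms preserve $\Delta$ and fix $0$. We have $Z(\Delta,eT\Delta)=\ell$ and $Z(\Delta,e_nT^{-1}\Delta)=\ell_n$. So $\Delta$ lies in $I(eT\Delta,e_nT^{-1}\Delta)$, and $w(eT\Delta,e_nT^{-1}\Delta)=s_n$ by Lemma \ref{lem:concat}.

Set $v_n=T^{-1}e^{-1}e_nT^{-1}$. Translating the previous interval by $(eT)^{-1}$ and by $(e_nT^{-1})^{-1}$, we get
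$$w(\Delta,v_n\Delta)=s_n,\qquad T^{-1}\Delta\in I(\Delta,v_n\Delta),\qquad T\Delta\in I(v_n^{-1}\Delta,\Delta).$$
By (T), the automorphism $v=v_n$ thus satisfies
\begin{equation}\label{eq:inout}
Z(\Delta,v\Delta)=\{y=0\},\qquad Z(\Delta,v^{-1}\Delta)=\{x=0\}.
\end{equation}
Since $r$ exchanges the two axes, $v=rv_n^{-1}r^{-1}$ also satisfies \eqref{eq:inout}, and its word $w(\Delta,v\Delta)$ is $s_n^{-1}$.

Write $\omega$ as a product of $m$ letters, and let $g_1,\dots,g_m$ be the corresponding automorphisms. Put $B_0=\Delta$ and $B_i=g_1\cdots g_i\Delta$. For $0<i<m$, the directions from $B_i$ to $B_{i-1}$ and to $B_{i+1}$ are the two axes in the chart $g_1\cdots g_i$. They are distinct, and their label is empty because they have only one common point. By Lemma \ref{lem:concat}, the product $g=g_1\cdots g_m$ satisfies $w(\Delta,g\Delta)=\omega$.

Finally, let $A=dg(0)\in\SL_2(K)$ and $u=gA^{-1}$. The word $w(g\Delta,u\Delta)$ is empty, so Proposition \ref{prop:triangle} gives the required bound.
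\end{proof}

If $u$ is as in Lemma \ref{lem:realise}, then $\sigma_{1/a}(u)$ and its inverse converge to the identity as $|a|\to\infty$, uniformly on bounded sets. Indeed, the terms of degree $i\ge2$ are multiplied by $a^{1-i}$. We can therefore prescribe a word at a very large scale while hardly changing anything at the previous scales.

\begin{proof}[Proof of Theorem B]
We construct by induction the scalars $a_j$ and finite sets $F_j\subset G$ of polynomial automorphisms fixing $0$. Start with $a_0=1$ and $F_0=\{\mathrm{id}\}$, and write $D_j=\Delta_{|a_j|}$.

Given $F_{j-1}$, let $d$ be an upper bound for the degrees of the inverses of its elements. Let $X_j\subset\Lambda_j$ be the finite set of products of at most $d$ elements of $S_j^{\pm1}$. By Lemma \ref{lem:realise}, there is a finite set $U_j\subset G$ of polynomial automorphisms, fixing $0$ and tangent to the identity there, with the following property: for every $\lambda\in X_jE_j$, some $u\in U_j$ satisfies
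$$\|\psi_j(w(\Delta,u\Delta))\,\lambda^{-1}\|\le3.$$
Choose $a_j$ with $|a_j|\ge2|a_{j-1}|$ so large that, for all $f\in F_{j-1}$ and $u\in U_j$, the automorphism $\hat u=\sigma_{1/a_j}(u)$ satisfies:
\begin{itemize}
\item[(i)] $\hat u^{\pm1}$ move the points of $D_{j-1}$ by at most $1$, so that $\hat u(D_i)=D_i$ for all $i<j$,
\item[(ii)] $|f\hat u-f|\le2^{-j}$ and $|(f\hat u)^{-1}-f^{-1}|\le2^{-j}$ on $D_{j-1}$.
\end{itemize}
Let $F_j$ be the set of all these products $f\hat u$. This completes the induction. Let $\Phi$ be the homomorphism associated to $(a_j)$. Item $1)$ is contained in Proposition \ref{prop:hom}.

For item $2)$, let $(\varepsilon_j)\in\prod_jE_j$. We choose $f_j\in F_j$ inductively, starting from $f_0=\mathrm{id}$. By Proposition \ref{prop:finite}, $1)$, we have $W_j(f_{j-1})^{-1}\in X_j$. Take $u\in U_j$ associated to $\lambda=W_j(f_{j-1})^{-1}\varepsilon_j$, and set $f_j=f_{j-1}\hat u$. Since $W_j(\hat u)=\psi_j(w(\Delta,u\Delta))$, inequality \eqref{eq:defect} gives
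$$\|W_j(f_j)\,\varepsilon_j^{-1}\|\le6.$$

By (ii), the sequences $(f_j)$ and $(f_j^{-1})$ converge uniformly on bounded sets. Their limits are entire maps with coefficients in $K$ and Jacobian $1$. They are inverse to each other, because entire maps are bounded and uniformly continuous on bounded sets. Hence $f=\lim f_j$ belongs to $G$, and it fixes $0$.

By (i), we have $f_i(D_j)=f_j(D_j)$ for all $i\ge j$. This set is closed, so it contains $f(D_j)$. Lemma \ref{lem:nested}, after rescaling, gives $f(D_j)=f_j(D_j)$. Therefore $W_j(f)=W_j(f_j)$ for every $j$, and $\Phi(f)$ is the class of $(\varepsilon_j)$.
\end{proof}

\begin{rmk}
The automorphisms constructed in this proof are limits of polynomial automorphisms, on which $\Phi$ is trivial. So $\Phi$ is far from continuous, and item $2)$ already holds on the closure in $G$ of the polynomial automorphisms.
\end{rmk}

\subsection{Choosing the targets}

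\begin{proof}[Proof of Theorem C]
Each homomorphism given by Theorem B factors through $G/N$. We use three of them.

First take $\Lambda_j=\bbZ$, $S_j=\{1\}$ and $E_j=\{-j^2,\dots,j^2\}$. Then $Q(\Lambda_j)$ is identified with the real vector space of all real sequences modulo the bounded ones. For $t\in\bbR$, the class of $(tj)_j$ is that of $(\lfloor tj\rfloor)_j$, and $\lfloor tj\rfloor\in E_j$ for large $j$. So the image of $\Phi$ contains a line. Composing with a linear projection onto this line gives a surjection $G/N\to\bbR$.

Next take for $\Lambda_j=E_j$ the symmetric group on $j$ points, and for $S_j$ the set of transpositions. Then $\Phi$ is onto. Fix a non-principal ultrafilter, and let $\Sigma$ be the quotient of $\prod_j\Lambda_j$ by the sequences for which the proportion of moved points tends to $0$ along the ultrafilter. A sequence of bounded norm moves a bounded number of points, so $Q(\Lambda_j)$ surjects onto $\Sigma$. The group $\Sigma$ is non-abelian, and it is simple by a theorem of Elek--Szab\'o \cite{ElekSzabo}.

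Finally, every countable group embeds in a finitely generated group \cite{HNN}, so let $\Gamma$ be finitely generated. Take $\Lambda_j=\Gamma^j$, and let $S_j$ be the union of finite generating sets of the $j$ factors. Let $E_j$ consist of the diagonal elements $(\gamma,\dots,\gamma)$ with $\gamma$ of word length at most $j$. A conjugate of an element of $S_j$ lies in a single factor, so $\|(\gamma,\dots,\gamma)\|\ge j$ when $\gamma\neq1$. The diagonal map $\Gamma\to Q(\Lambda_j)$ is therefore injective, and its image lies in $\Phi(G)$. Thus $G/N$ is SQ-universal.

The first surjection shows that $G$ is not perfect and that $N\neq G$. The subgroup $N\cap[G,G]$ is normal in $[G,G]$. It contains the perfect group $\SL_2(K)$, and it is proper because $G/N$ is not abelian. So $[G,G]$ is not simple.

The group $H$ of maps $(x,y)\mapsto(\mu x,y)$, for $\mu\in K^*$, normalises $N$. Hence $NH$ is a subgroup of $\Aut$. It contains all polynomial automorphisms and all flows, and $NH\cap G=N$. So these elements generate neither $G$ nor $\Aut$.
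\end{proof}

\end{document}
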